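# Functional calculus on weighted Sobolev spaces for elliptic systems on rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elliptic systems of order $2m$ in divergence form, with bounded measurable complex coefficients and Dirichlet, Neumann or mixed boundary conditions on a rough domain. Fix an exponent $p$ and a Muckenhoupt weight $w$. We prove that the stationary $W^{m,p}(w)$-estimate for this one pair is equivalent to maximal parabolic regularity, and that it implies a bounded $H^\infty$-calculus on $L^p(w)$ with no loss in the angle. If the square root property holds in $L^2$, the calculus is also bounded on $W^{\pm m,p}(w)$ and the square root has domain $W^{m,p}_D(w)$. For smooth coefficients we reach power-weighted Sobolev spaces of every order. In particular, this applies to the Neumann Laplacian on Lipschitz and convex domains.

## 1. Introduction

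We show that the functional calculus of an elliptic operator on weighted Sobolev spaces is controlled by a single estimate for the stationary equation. Let $d\ge2$ and let $\Omega\subseteq\mathbb R^d$ be an $(\varepsilon,\delta)$-domain in the sense of Jones [Jo]. Examples are $\mathbb R^d$, the half-space, bounded Lipschitz domains and the Koch snowflake. The Dirichlet condition is imposed on a closed set $D\subseteq\overline\Omega$. We assume that $D$ is empty or carries a measure $\mu$ such that, for some $s\in[d-1,d)$,
$$\mu(B(x,r))\eqsim r^s,\qquad x\in D,\ 0<r\le1.\tag{1.1}$$

Let $m,N\ge1$ and write $Ju:=(\partial^\alpha u)_{|\alpha|\le m}$ for $u:\Omega\to\mathbb C^N$. For $p\in(1,\infty)$ and $w\in A_p(\mathbb R^d)$ put
$$E:=L^p(\Omega,w),\qquad E':=L^{p'}(\Omega,w^{1-p'}),$$
suppressing the finite-dimensional target space. Let $V_E=W^{m,p}_D(\Omega,w)$ be the closure of $C_c^\infty(\mathbb R^d\setminus D)|_\Omega$ for the norm $\|Ju\|_E$, and let $V_E^-=W^{-m,p}_D(\Omega,w)$ be the antidual of $V_{E'}$. Its elements are the functionals $J^*F:v\mapsto\int_\Omega\langle F,Jv\rangle$ with $F\in E$. For $E=L^2(\Omega)$ we write $V$ and $V^-$.

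Let $A$ be a bounded measurable matrix function on $\Omega$ such that
$$a(u,v):=\int_\Omega\langle AJu,Jv\rangle\quad\text{satisfies}\quad\operatorname{Re}a(u,u)\gtrsim\|Ju\|_2^2,\qquad u\in V.\tag{1.2}$$
The operator $L:=J^*AJ$ maps $V_E$ to $V_E^-$ and is an isomorphism from $V$ onto $V^-$. Its part in $L^2$ is sectorial of some angle $\omega<\pi/2$, and $\omega=0$ in the self-adjoint case. The choices $D=\partial\Omega$ and $D=\varnothing$ give Dirichlet and Neumann conditions.

The weights of main interest are $w_\gamma:=\operatorname{dist}(\cdot,\partial\Omega)^\gamma$. They absorb the boundary singularities of solutions to stochastic equations, for which a bounded $H^\infty$-calculus yields maximal regularity [NVW]. For the Laplacian on the half-space, this calculus was obtained by Lindemulder and Veraar [LV] and by Lindemulder, Lorist, Roodenburg and Veraar [LLRV1]. Roodenburg [Ro] enlarged the range of weights and found the exact growth of the semigroups. Bounded domains are treated in [LLRV2], with a $C^1$ boundary for Dirichlet conditions and a $C^{1,\lambda}$ or $C^{2,\lambda}$ boundary for Neumann conditions. Lipschitz domains are raised there as an open problem. The Dirichlet Laplacian on cones is studied in [CLW].

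For rough second-order operators without weights, the relation between stationary estimates and square roots is known from the work of Auscher [Au], Shen [Sh1], Egert [Eg] and Bechtel [Be]. The method of Auscher and Martell [AM] turns an unweighted range $(p_-,p_+)$ into estimates for weights in $A_{p/p_-}\cap RH_{(p_+/p)'}$. As Shen [Sh2] observed, this misses many distance weights. For gradient estimates on general Lipschitz domains with $p=2$ and $d\ge3$ it gives only $|\gamma|<\frac13+\varepsilon$, although the stationary estimate for the Laplacian holds for $|\gamma|<1$.

We therefore work with one pair $(p,w)$ at a time. Let $L^\infty_c$ denote the bounded functions with bounded support. Our hypothesis is the stationary estimate for Lax–Milgram solutions:
$$\|JL^{-1}J^*F\|_E\lesssim\|F\|_E,\qquad F\in L^\infty_c.\tag{S}$$
Some conclusions also use the square root property in unweighted $L^2$:
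$$\operatorname{dom}(L^{1/2})=\operatorname{dom}(L^{*1/2})=V.\tag{K}$$
Condition (K) is automatic if $L$ is self-adjoint. By [BEH] it also holds whenever $m=1$ and $D\subseteq\partial\Omega$ is empty or Ahlfors–David regular of dimension $d-1$.

By "$L$ on $X$" we mean the operator with domain $\{u\in V_E\cap X:Lu\in X\}$.

**Theorem 1.1.** *Let $p\in(1,\infty)$ and $w\in A_p$, and assume (S).*

*(i) $L:V_E\to V_E^-$ is an isomorphism, and $L$ is $R$-sectorial of angle at most $\omega$ on $V_E^-$, $E$ and $V_E$.*

*(ii) $L$ has a bounded $H^\infty$-calculus of angle at most $\omega$ on $E$.*

*If (K) holds as well, then:*

*(iii) The square root of $L$ on $E$ has domain $V_E$, with equivalent norms.*

*(iv) $L$ has a bounded $H^\infty$-calculus of angle at most $\omega$ on $V_E^-$ and $V_E$.*

No kernel bounds, positivity or regularity of the coefficients are assumed. The next result shows that (S) is exactly the right hypothesis.

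**Corollary 1.2.** *Let $p,p_0\in(1,\infty)$ and $w\in A_p$.*

*(i) (S) holds if and only if the energy solutions of $u'+Lu=J^*F$, $u(0)=0$, satisfy*
$$\|Ju\|_{L^{p_0}(\mathbb R_+;E)}\lesssim\|F\|_{L^{p_0}(\mathbb R_+;E)}$$
*for all compactly supported step functions $F:\mathbb R_+\to L^\infty_c$.*

*(ii) Under (K), (S) holds if and only if $JL^{-1/2}$ is bounded on $E$ and $JL^{*-1/2}$ is bounded on $E'$.*

*(iii) Assume (S), (K), $p\ge2$ and $p_0>2$. For independent Brownian motions $W_n$ and adapted $g=(g_n)$, the mild solution of $du+Lu\,dt=\sum_ng_n\,dW_n$, $u(0)=0$, satisfies*
$$\mathbb E\|Ju\|^{p_0}_{L^{p_0}(\mathbb R_+;E)}\lesssim\mathbb E\|g\|^{p_0}_{L^{p_0}(\mathbb R_+;L^p(\Omega,w;\ell^2))}.$$

For smooth coefficients we obtain the higher-order spaces of [LLRV1, LLRV2].

**Theorem 1.3.** *Let $\Omega$ be a bounded Lipschitz domain, $D\subseteq\partial\Omega$ and $A\in C^\infty(\overline\Omega)$. Let $-1<\gamma<\gamma_1<p-1$. Assume (K), and (S) for both $w_\gamma$ and $w_{\gamma_1}$. Put $E=L^p(\Omega,w_\gamma)$. For every integer $k\ge0$, $L$ has a bounded $H^\infty$-calculus of angle at most $\omega$ on*

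*(i) $Y^k:=W^{k,p}(\Omega,w_{\gamma+kp})$;*

*(ii) $X^k:=W^{k+m,p}(\Omega,w_{\gamma+kp})\cap V_E$;*

*(iii) $W^{k,p}(\Omega,w_{\gamma+(k+m)p})$ if $D=\partial\Omega$. On this space the domain of $L$ is $X^{k+m}$.*

Known stationary estimates now give unconditional results.

**Corollary 1.4.** *Let $\Omega$ be a bounded Lipschitz domain, $p\in(1,\infty)$ and $\gamma\in(-1,p-1)$. All conclusions of Theorems 1.1 and 1.3 hold for $w_\gamma$, with angle zero, in each of the following cases.*

*(a) $L=1-\Delta$ with Neumann or Dirichlet conditions, $d\ge3$, $\partial\Omega$ is connected, and $p-3-\varepsilon p<\gamma<2p-3+\varepsilon p$, where $\varepsilon=\varepsilon(\Omega)>0$.*

*(b) $L=1-\Delta$ with Neumann conditions, and $\Omega$ is convex.*

*(c) $\Omega$ is $C^1$, $D=\partial\Omega$, and $L$ is a self-adjoint system of any order with $A\in C^\infty(\overline\Omega)$ whose form has no lower-order terms.*

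*(d) $p=2$, $D=\partial\Omega$, and $L=1-\operatorname{div}A_0\nabla$ is a system with a constant, real, symmetric, positive definite matrix $A_0$.*

**Remark 1.5.**

(i) For the Neumann Laplacian on $X^k$, [LLRV2] requires a $C^{2,\lambda}$ boundary. That paper also identifies the domain as a Sobolev space with two more derivatives, which we do not claim on rough domains.

(ii) Case (a) and Theorem 1.3(iii) answer the Lipschitz question of [LLRV2] positively for $p=2$, and in the stated range for other $p$. Some restriction is necessary, since Dirichlet solutions with smooth data need not lie in $W^{1,p}$ for $p>3$ [JK].

(iii) Unlike [Ro], we do not treat UMD-valued functions. Also, (1.2) corresponds to a shifted operator, so the polynomial growth found there does not occur.

**Outline.** Section 2 contains Poincaré inequalities and a density result. The central step is in Section 3. There (S) is used to bound a resolvent by its own local averages, and these averages are controlled by duality and the $L^2$ theory. Section 4 proves square function estimates and completes the proof of Theorem 1.1. It borrows the principal part argument of [CJ, AHLMT], and the passage from square functions to the calculus follows the approach of [KW]. Sections 5 and 6 prove Theorem 1.3 and Corollary 1.4.

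**Notation.** We use the terminology of [HNVW, Chapter 10] for sectorial operators, with $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$. Functions on $\Omega$ are extended by zero when averaged, and
$$\langle f\rangle_B:=\frac1{|B|}\int_B|f|,\qquad\langle f\rangle_r(x):=\langle f\rangle_{B(x,r)},\qquad\|(f_j)\|_E:=\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_E.$$
A family of operators is $R$-bounded on $E$ if and only if $\|(T_jf_j)\|_E\lesssim\|(f_j)\|_E$ for all finite choices. By Khintchine's inequality, a single bounded operator between subspaces of $L^p$-spaces satisfies such an estimate.

Let $M$ be the uncentred maximal operator and $M_qf:=M(|f|^q)^{1/q}$. Fix $1<q<\min\{2,p,p'\}$ with $w\in A_{p/q}$ and $w^{1-p'}\in A_{p'/q}$. Then $M_q$ is bounded on $L^p(\mathbb R^d,w;\ell^2)$ and on its dual. For this and other standard facts on weights see [GR]. Finally,
$$r_j:=2^{-j}\quad(j\ge0),\qquad J_ru:=(r^{|\alpha|-m}\partial^\alpha u)_{|\alpha|\le m},$$
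and $J_r'u$ is the part of $J_ru$ with $|\alpha|<m$.

## 2. Poincaré inequalities and density

Everything in this section also applies to $E'$ and $L^2$. We use only two properties of $\Omega$. First, for $x\in\overline\Omega$ and $r\le1$, the set $B(x,r)\cap\Omega$ contains a ball of radius $cr$ (the corkscrew property). Secondly, by Chua's theorem [Ch] there is a bounded linear extension operator $\mathcal E:W^{m,p}(\Omega,w)\to W^{m,p}(\mathbb R^d,w)$. Put $u^\sharp:=M_q(J\mathcal Eu)$. Then
$$|Ju|\le u^\sharp\ \text{a.e.},\qquad\|(u_j^\sharp)\|_E\lesssim\|(Ju_j)\|_E.\tag{2.1}$$

For $\Gamma\in\{\partial\Omega,D\}$ let $\rho_\Gamma:=\operatorname{dist}(\cdot,\Gamma)$. There is $\kappa>0$ such that
$$|B(x,r)\cap\{\rho_\Gamma<t\}|\lesssim(t/r)^\kappa r^d,\qquad x\in\mathbb R^d,\ 0<t\le r\le1.\tag{2.2}$$
For $D$ this follows from (1.1) by covering. For $\partial\Omega$, the corkscrew property gives $n$ such that each dyadic cube of side $\ell\le1$ has a dyadic subcube of side $2^{-n}\ell$ on which $\rho_{\partial\Omega}\ge2^{-n}\ell$. Iterating this gives (2.2).

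Fix smooth functions $0\le\eta_j^\Gamma\le1$ on $\mathbb R^d$ that vanish on $\{\rho_\Gamma<r_j/4\}$, equal $1$ on $\{\rho_\Gamma>r_j/2\}$, and satisfy $|\partial^\alpha\eta_j^\Gamma|\lesssim r_j^{-|\alpha|}$. We say that $u$ *vanishes on $D$* if $\partial^\alpha u/\rho_D$ is integrable on bounded subsets of $\Omega$ for all $|\alpha|<m$.

**Lemma 2.1.** *Let $u\in W^{m,p}(\Omega,w)$, $r\in(0,1]$ and $\varepsilon\in(0,1)$.*

*(i) For each ball $B$ of radius $r$ centred in $\Omega$ there is a polynomial $P$ of degree less than $m$, independent of $\varepsilon$, such that a.e. on $B\cap\Omega$*
$$|JP|\lesssim\inf_Bu^\sharp,\qquad|J_r'(u-P)|\lesssim\varepsilon u^\sharp+C_\varepsilon\inf_Bu^\sharp.$$
*If $u$ vanishes on $D$ and $B\cap D\ne\varnothing$, one can take $P=0$.*

*(ii) $|J_r'u|\lesssim\varepsilon u^\sharp+C_\varepsilon r^{-m}\langle u\rangle_r$ a.e. on $\Omega$.*

*(iii) If $u$ vanishes on $D$, then $|\partial^\alpha u|\lesssim\rho_D^{m-|\alpha|}u^\sharp$ a.e. on $\Omega\cap\{\rho_D<1\}$ for $|\alpha|\le m$.*

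*Proof.* Let $U=\mathcal Eu$ and let $P$ be its averaged Taylor polynomial on $B$. Sobolev's representation formula gives
$$|J_r'(U-P)(x)|\lesssim r^{-1}\int_B|x-y|^{1-d}|\nabla^mU(y)|\,dy\qquad\text{for a.e. }x\in B.$$
Splitting the integral at $|x-y|=\varepsilon r$ proves the second estimate in (i). Integrating in $x$ gives $\langle J_r'(U-P)\rangle_B\lesssim\langle\nabla^mU\rangle_B$. By equivalence of norms on polynomials and the corkscrew property,
$$\sup_B|JP|\lesssim\langle JU\rangle_B,\qquad\sup_B|J_r'P|\lesssim r^{-m}\langle u\rangle_B+\langle\nabla^mU\rangle_B.\tag{2.3}$$
This proves the first estimate in (i). Covering $\Omega$ by balls of radius $r/2$, we also obtain $|J_r'u|\lesssim u^\sharp+r^{-m}\langle u\rangle_r$. Since $|J_r'u|\le\varepsilon|J'_{\varepsilon r}u|$, assertion (ii) follows.

Now let $u$ vanish on $D$ and $y_0\in B\cap D$. Put $\tilde B=B(y_0,2r)$, $t_k=2^{-k}r$ and $h=\partial^\alpha U$ with $|\alpha|<m$. For $y\in D\cap B(y_0,r)$, Poincaré's inequality on balls and the corkscrew property give
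$$\langle h\rangle_{\tilde B}\lesssim r\langle\nabla h\rangle_{\tilde B}+\sum_{k=0}^nt_k\langle\nabla h\rangle_{B(y,t_k)}+\langle1_\Omega h\rangle_{B(y,t_n)}.$$
Average over $y$ with respect to $\mu$. By Hölder's inequality, Fubini's theorem and (1.1), the $k$-th summand contributes at most $Cr2^{-k(1-(d-s)/q)}\langle|\nabla h|^q\rangle_{\tilde B}^{1/q}$. This is summable because $d-s\le1<q$. The last term contributes at most
$$Cr^{-s}t_n^{s+1-d}\int_{\tilde B\cap\Omega\cap\{\rho_D<t_n\}}\frac{|h|}{\rho_D},$$
which tends to zero. Together with the $L^q$ Poincaré inequality we get $\|h\|_{L^q(\tilde B)}\lesssim r\|\nabla h\|_{L^q(\tilde B)}$. Iteration gives $r^{-m}\langle u\rangle_B\lesssim\inf_Bu^\sharp$, so by (2.3) we may replace $P$ by $0$.

In particular, $|J'_{r_j}u|\lesssim u^\sharp$ a.e. on $\Omega\cap\{\rho_D<r_j\}$ for every $j$. This is (iii). ∎

**Lemma 2.2.** *The space $V_E$ consists of all $u\in W^{m,p}(\Omega,w)$ that vanish on $D$. In particular, $u\in V$ and $Ju\in E$ imply $u\in V_E$.*

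*Proof.* The functions that vanish on $D$ include the test functions. They form a closed subspace by Lemma 2.1(iii) and Fatou's lemma. Conversely, let $u$ vanish on $D$. Approximating $\mathcal Eu$ by $C_c^\infty(\mathbb R^d)$ shows that $\eta_j^Du\in V_E$. Moreover, $|J((1-\eta_j^D)u)|\lesssim1_{\{\rho_D<r_j\}}u^\sharp$, which tends to zero in $E$. ∎

## 3. Resolvent estimates

Fix $\nu\in(\omega,\pi)$ and let $\Lambda:=\overline{\Sigma_{\pi-\nu}}$. For $\lambda\in\Lambda$ put
$$r=r(\lambda):=(1+|\lambda|)^{-1/2m},\qquad R_\lambda:=(\lambda+L)^{-1}:V^-\to V,\qquad T_\lambda:=J_rR_\lambda J_r^*.$$
The form $a_\lambda(u,v):=a(u,v)+\lambda(u,v)$ equals $\int\langle A_\lambda J_ru,J_rv\rangle$, with $A_\lambda$ bounded uniformly in $\lambda$. The goal of this section is the following result.

**Theorem 3.1.** *If (S) holds, then the operators $T_\lambda$, $\lambda\in\Lambda$, extend from $L^2\cap E$ to an $R$-bounded family on $E$.*

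By duality, (S) for $(L,E)$ is equivalent to (S) for $(L^*,E')$. Every consequence of (S) therefore has a dual version.

### 3.1. Off-diagonal estimates

The $T_\lambda$ are uniformly bounded on $L^2$. For $\lambda\ge0$ this follows from the Lax–Milgram lemma, since Lemma 2.1(ii) gives $\operatorname{Re}a_\lambda(u,u)\gtrsim\|J_ru\|_2^2$. For general $\lambda$ take $t=|\lambda|$ in
$$R_\lambda=R_t+(t-\lambda)R_t\big[1+(t-\lambda)R_\lambda\big]R_t.$$
The bracket is uniformly bounded on $L^2$, while $J_rR_t$ and $R_tJ_r^*$ have norm $O(r^m)$.

The next lemma is a version of Davies' perturbation argument [Da].

**Lemma 3.2.** *If $\{T_\lambda\}$ is $R$-bounded on $E$, then for some $\delta>0$ so is the family $\{e^\phi T_\lambda e^{-\phi}\}$, where $\phi$ ranges over the bounded real functions on $\mathbb R^d$ with Lipschitz constant at most $\delta/r(\lambda)$.*

*Proof.* Mollifying at scale $r$ changes $\phi$ by at most $\delta$. We may thus assume that $J_r(e^{\pm\phi}v)=e^{\pm\phi}(1+B_\pm)J_rv$ with matrices $\|B_\pm\|_\infty\lesssim\delta$. Let $F\in L^2\cap E$, $u=R_\lambda J_r^*(e^{-\phi}F)$ and $z=e^\phi u$. Testing the equation for $u$ with $e^\phi v$ gives
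$$J_rz=T_\lambda\big((1+B_+^*)F+BJ_rz\big),\qquad\|B\|_\infty\lesssim\delta.$$
Since $\phi$ is bounded, $J_rz\in E$. Take the square function norm of finitely many such identities and absorb the last term. The claim follows because $e^\phi J_ru=(1+B_-)J_rz$. ∎

Apply the lemma in $L^2$ to truncations of $-\delta|x-\cdot|/r$. This gives
$$\|e^{-\delta|x-\cdot|/r}T_\lambda F\|_2\lesssim\|e^{-\delta|x-\cdot|/r}F\|_2,\qquad x\in\mathbb R^d.\tag{3.1}$$
Hence $T_\lambda$ extends to bounded functions, and
$$\langle|T_\lambda F|^2\rangle_{2r}^{1/2}(x)\lesssim\|e^{-\delta|x-\cdot|/2r}F\|_\infty.\tag{3.2}$$

### 3.2. An a priori estimate

**Proposition 3.3.** *Assume (S). Let $\lambda_j\in\Lambda$ and $F_j\in L^2\cap E$ be finite families such that $Z_j:=T_{\lambda_j}F_j\in E$. Then*
$$\|(Z_j)\|_E\lesssim\|(F_j)\|_E+\|(\langle Z_j\rangle_{2r(\lambda_j)})\|_E.$$

*Proof.* In Steps 1 and 2 we fix $j$ and omit it. Thus $Z=J_ru$, where $u\in V$ and $a_\lambda(u,\cdot)=J_r^*F$.

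*Step 1: lower-order derivatives.* Lemma 2.1(ii) gives
$$|J_r'u|\lesssim\varepsilon u^\sharp+C_\varepsilon\langle Z\rangle_{2r}.\tag{3.3}$$

*Step 2: top-order derivatives.* Let $G\in L^\infty_c$ have only components with $|\alpha|=m$. Choose balls $B$ of radius $r$, centred in $\Omega$ and with bounded overlap, and a partition of $\Omega$ into sets $Q\subseteq\frac12B$, one for each ball. Choose $\chi\in C_c^\infty(B)$ with $\chi=1$ on $\frac12B$ and $|\partial^\alpha\chi|\lesssim r^{-|\alpha|}$.

Put $v=v_Q:=L^{*-1}J^*(1_QG)$. By the dual form of (S), $v\in V\cap V_{E'}$. Let $P$ be the polynomial of Lemma 2.1(i) for $v$, with $P=0$ if $B$ meets $D$, and put $\tilde v=v-P$. Then $\chi\tilde v\in V$, and so
$$\int_Q\langle Z,G\rangle=a(\chi u,v)=a(\chi u,P)-\lambda(\chi u,\tilde v)+\big[a_\lambda(\chi u,\tilde v)-a_\lambda(u,\chi\tilde v)\big]+\int\langle F,J_r(\chi\tilde v)\rangle.$$
The product rule gives $|J_r(\chi h)-\chi J_rh|\lesssim1_B|J_r'h|$. Hence the right-hand side is bounded by a constant times
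$$\int_{B\cap\Omega}|Z||JP|+(|F|+|J_r'u|)|J_r\tilde v|+|Z||J_r'\tilde v|.$$
By Lemma 2.1(i),
$$|JP|\lesssim\inf_Bv^\sharp,\qquad|J_r\tilde v|\lesssim v^\sharp,\qquad|J_r'\tilde v|\lesssim\varepsilon v^\sharp+C_\varepsilon\inf_Bv^\sharp.$$
Also $\int_B|Z|\cdot\inf_Bv^\sharp\lesssim\int_{B\cap\Omega}\langle Z\rangle_{2r}v^\sharp$. Using (3.3), we arrive at
$$\Big|\int_Q\langle Z,G\rangle\Big|\lesssim\int_{B\cap\Omega}Hv_Q^\sharp,\qquad H:=|F|+\varepsilon u^\sharp+\varepsilon|Z|+C_\varepsilon\langle Z\rangle_{2r}.\tag{3.4}$$

*Step 3: summation.* All the $v_{j,Q}$ are produced by the one operator $L^{*-1}J^*$. Hence (2.1) and (S) give
$$\|(v_{j,Q}^\sharp)_{j,Q}\|_{E'}\lesssim\|(1_QG_j)_{j,Q}\|_{E'}=\|(G_j)\|_{E'}.$$
Sum (3.4) over $j$ and $Q$, using the Cauchy–Schwarz inequality, bounded overlap and Hölder's inequality. By duality, $\|(\nabla^mu_j)\|_E\lesssim\|(H_j)\|_E$. Together with (3.3) this gives $\|(Z_j)\|_E\lesssim\|(H_j)\|_E$. Since $\|(u_j^\sharp)\|_E\lesssim\|(Z_j)\|_E<\infty$, the terms with a factor $\varepsilon$ can be absorbed. ∎

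### 3.3. The proofs of Theorem 3.1 and Theorem 1.1(i)

*Proof of Theorem 3.1.* Let $\Lambda_0$ be the set of $\lambda\in\Lambda$ for which $T_\lambda$ is bounded on $L^2\cap E$ in the norm of $E$. By (S), $0\in\Lambda_0$. For $\lambda\in\Lambda_0$ the adjoint $T_\lambda^*$ is bounded on $E'$.

Take finitely many $\lambda_j\in\Lambda_0$, $F_j\in L^2\cap E$ and $0\le g_j\in L^\infty_c$, and write $t_j=2r(\lambda_j)$. There are $H_j$ with $|H_j|\le\langle g_j\rangle_{t_j}$ such that
$$\int\langle T_{\lambda_j}F_j\rangle_{t_j}\,g_j=\int|T_{\lambda_j}F_j|\,\langle g_j\rangle_{t_j}=\int\langle F_j,T_{\lambda_j}^*H_j\rangle.$$
Since $\langle g_j\rangle_{t_j}(y)\lesssim(1+|x-y|/t_j)^dMg_j(x)$, estimate (3.2) for $L^*$ gives $\langle T_{\lambda_j}^*H_j\rangle_{t_j}\lesssim Mg_j$. Proposition 3.3 for $L^*$ now yields $\|(T_{\lambda_j}^*H_j)\|_{E'}\lesssim\|(g_j)\|_{E'}$. Therefore
$$\|(\langle T_{\lambda_j}F_j\rangle_{t_j})\|_E\lesssim\|(F_j)\|_E.$$
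By Proposition 3.3 for $L$, the family $\{T_\lambda:\lambda\in\Lambda_0\}$ is $R$-bounded.

Let $\lambda_0\in\Lambda_0$ and $r=r(\lambda_0)$, and let $\pi$ be the projection onto the component $\alpha=0$. The Neumann series
$$J_rR_\lambda J_r^*=\sum_{k\ge0}\big((\lambda_0-\lambda)r^{2m}T_{\lambda_0}\pi\big)^kT_{\lambda_0}$$
converges on both $L^2$ and $E$ when $|\lambda-\lambda_0|<c$, with $c$ independent of $\lambda_0$. As $\Lambda$ is connected, $\Lambda_0=\Lambda$. ∎

In particular, the following families are $R$-bounded on $E$ for $\lambda\in\Lambda$:
$$JR_\lambda J^*,\qquad|\lambda|^{1/2}R_\lambda J^*,\qquad r^mJ_r\lambda R_\lambda,\qquad(1+|\lambda|)R_\lambda.\tag{3.5}$$

*Proof of Theorem 1.1(i).* For $F\in L^\infty_c$, Lemma 2.2 gives $R_\lambda J^*F\in V_E$, with norm at most $C\|F\|_E$. By density, $\lambda+L:V_E\to V_E^-$ is onto. Its adjoint is onto for the same reason, so it is an isomorphism. We keep the notation $R_\lambda$ for its inverse, which agrees with the $L^2$ resolvent on $J^*L^\infty_c$.

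On $E$, $R$-sectoriality follows from (3.5). On $V_E^-$ it follows from
$$\lambda R_\lambda=1-J^*A\,(JR_\lambda J^*)\,AJL^{-1}.$$
The isomorphism $L$ transfers it to $V_E$. The domains are dense because the spaces are reflexive. ∎

## 4. Square functions and functional calculus

Throughout this section we assume (S) and put $\lambda_j:=r_j^{-2m}$, so that $r(\lambda_j)\eqsim r_j$.

Choose $\varphi\in C_c^\infty(B(0,2))$ with $\varphi=1$ on $B(0,1)$. Let $S_j$ and $\tilde S_j$ be the Fourier multipliers obtained by evaluating $\varphi(\xi)$ and $-i\xi|\xi|^{-2}(1-\varphi(\xi))$ at $r_j\xi$. Then $S_j=S_{j+1}S_j$ and $1-S_j=r_j\operatorname{div}\tilde S_j$. Weighted Littlewood–Paley theory gives, in $L^p(\mathbb R^d,w)$,
$$\|(r_j\nabla S_jg)\|+\|(\tilde S_jg)\|\lesssim\|g\|,\qquad\|(J'_{r_j}(1-S_j)U)\|\lesssim\|\nabla^mU\|.\tag{4.1}$$

### 4.1. Two auxiliary results

The first lemma shows that, after local averaging, square functions are bounded for every Muckenhoupt weight.

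**Lemma 4.1.** *Let $\Theta_j$ be operators on $L^2(\Omega)$ that satisfy (3.1) with $r=r_j$, uniformly in $j$, and $\sum_j\|\Theta_jF\|_2^2\lesssim\|F\|_2^2$. Let $\eta_j=1$ for all $j$, or $\eta_j=\eta_j^D$ for all $j$. Then*
$$\|(\langle\Theta_j(\eta_jS_jF)\rangle_{2r_j})\|_E\lesssim\|F\|_{L^p(\mathbb R^d,w)},\qquad F\in C_c^\infty(\mathbb R^d).$$

*Proof.* Define matrices $b_j$ by $b_je=\Theta_j(\eta_je)$ for constant vectors $e$. From $\nabla S_j=S_{j+1}\nabla S_j$ we get
$$|S_jF(y)-S_jF(x)|\lesssim(1+|x-y|/r_j)^{d+1}M(r_j\nabla S_jF)(x).$$
For a dyadic cube $Q$ of side $r_j$ put $\beta_Q^2=|Q|^{-1}\int_{5Q}|b_j|^2$. For $x\in Q$, estimate (3.2) gives
$$\langle\Theta_j(\eta_jS_jF)\rangle_{2r_j}(x)\lesssim M(r_j\nabla S_jF)(x)+\beta_Q\inf_QMF.$$
The first term is handled by (4.1).

For the second, let $Q_0$ be dyadic of side $R\le1$. For $r_j\le R$ split
$$\eta_j=1_{7Q_0}-1_{7Q_0}(1-\eta_j)+1_{(7Q_0)^c}\eta_j.$$
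Apply to the three pieces, in order, the $L^2$ square function bound, $L^2$-boundedness with (2.2), and (3.2). This gives
$$\sum_{Q\subseteq Q_0}\beta_Q^2|Q|\lesssim|Q_0|\Big(1+\sum_{r_j\le R}\big[(r_j/R)^\kappa+e^{-\delta R/r_j}\big]\Big)\lesssim|Q_0|.$$
By the John–Nirenberg inequality, every power of $\sum_{Q\subseteq Q_0}\beta_Q^21_Q$ has bounded average over $Q_0$. For $v\in A_2$, the reverse Hölder inequality then gives $\sum_{Q\subseteq Q_0}\beta_Q^2v(Q)\lesssim v(Q_0)$. Integrating over the level sets of $MF$, we find
$$\int\sum_Q\beta_Q^2\big(\inf_QMF\big)^21_Q\,v\lesssim\int(MF)^2v\lesssim\int|F|^2v.$$
Rubio de Francia extrapolation gives the corresponding bound in $L^p(w)$. ∎

The second lemma removes the averages.

**Lemma 4.2.** *Let $\tau\in(0,1)$ and $l\in\{1,2\}$. Suppose that $h_j\in E$ satisfy*
$$h_j-\tau h_{j+1}=(\lambda_{j+l}-\lambda_j)R_{\lambda_{j+l}}h_j,\qquad j\ge0.$$
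*Then $\|(h_j)\|_E\lesssim\|(\langle h_j\rangle_{2r_j})\|_E+\sup_j\|h_j\|_E$.*

*Proof.* Put $z_j=h_j-\tau h_{j+1}$ and $I_n=\|(h_j)_{j\le n}\|_E$. By (2.1) and (3.5), $\|(r_j^mz_j^\sharp)_{j\le n}\|_E\lesssim I_n$. Lemma 2.1(ii) gives
$$|z_j|\lesssim\varepsilon r_j^mz_j^\sharp+C_\varepsilon\big(\langle h_j\rangle_{2r_j}+\langle h_{j+1}\rangle_{2r_{j+1}}\big).$$
Hence $I_n\le(\tau+C\varepsilon)I_n+\|h_{n+1}\|_E+C_\varepsilon\|(\langle h_j\rangle_{2r_j})\|_E$. Choose $\varepsilon$ small and let $n\to\infty$. ∎

### 4.2. Square function estimates

Define
$$\psi_j(z):=\frac{\lambda_{j+1}}{\lambda_{j+1}+z}-\frac{\lambda_j}{\lambda_j+z},\qquad k_j(z):=\frac{\lambda_j^{1/2}z}{\lambda_j+z}.$$
A direct computation shows that
$$\psi_j-4^{-m}\psi_{j+1}=\frac{\lambda_{j+2}-\lambda_j}{\lambda_{j+2}+z}\,\psi_j,\qquad k_j-2^{-m}k_{j+1}=\frac{\lambda_{j+1}-\lambda_j}{\lambda_{j+1}+z}\,k_j.$$
By (3.5), $\|\psi_j(L)g\|_E\lesssim\|g\|_E$ and $\|k_j(L)u\|_E\lesssim\|Ju\|_E$. In view of Lemma 4.2, it suffices to prove the next two results for the averaged square functions. Terms that can be bounded without averages are covered by the maximal inequality.

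**Proposition 4.3.** *We have $\|(\psi_j(L)g)\|_E\lesssim\|g\|_E$ for all $g\in E$.*

*Proof.* We may take $g\in C_c^\infty(\Omega)$. On $L^2$ the operator $L$ is maximal accretive, so it has a bounded $H^\infty$-calculus and satisfies square function estimates. Thus Lemma 4.1 applies to $\Theta_j=\psi_j(L)$ and handles $\psi_j(L)S_jg$. It remains to prove
$$\|(\psi_j(L)(1-S_j)g)\|_E\lesssim\|g\|_E.$$

Take a finite sequence with $\|(g_j)\|_{E'}\le1$ and put $v_j=\psi_j(L^*)g_j$. By (3.5), $\|(r_j^mJ_{r_j}v_j)\|_{E'}\lesssim1$. With $\eta_j=\eta_j^{\partial\Omega}$,
$$\int_\Omega\langle(1-S_j)g,v_j\rangle=-\int_\Omega\langle\tilde S_jg,r_j\nabla(\eta_jv_j)\rangle+\int_\Omega(1-\eta_j)\langle(1-S_j)g,v_j\rangle.$$
By (4.1), the sum over $j$ of the first terms is $O(\|g\|_E)$. Since $|(1-S_j)g|\lesssim Mg$, it is now enough to show that
$$\Big\|\sum_j1_{\{\rho_{\partial\Omega}<r_j\}}|v_j|\Big\|_{E'}\lesssim1.\tag{4.2}$$

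Fix $n\ge0$, and put $\Gamma_j=\{r_{j+n+1}\le\rho_{\partial\Omega}<r_{j+n}\}$ and $t_j=2^{-n/2}r_j$. Lemma 2.1(ii) gives
$$|v_j|\lesssim2^{-nm/2}r_j^mv_j^\sharp+\langle v_j\rangle_{t_j}.$$
By Hölder's inequality and (2.2), $\langle1_{\Gamma_j}f\rangle_{t_j}\lesssim2^{-n\kappa/2q'}M_qf$ for every $f$. By duality, $\|(1_{\Gamma_j}\langle v_j\rangle_{t_j})\|_{E'}\lesssim2^{-n\kappa/2q'}$. The sets $\Gamma_j$ are disjoint, so
$$\Big\|\sum_j1_{\Gamma_j}|v_j|\Big\|_{E'}=\|(1_{\Gamma_j}v_j)\|_{E'}\lesssim2^{-nm/2}+2^{-n\kappa/2q'}.$$
Summing over $n$ proves (4.2). ∎

**Proposition 4.4.** *If (K) holds, then $\|(k_j(L)u)\|_E\lesssim\|Ju\|_E$ for all $u\in V_E$.*

*Proof.* Put $\Theta_j=\lambda_j^{1/2}R_{\lambda_j}J^*A$, so that $k_j(L)=\Theta_jJ$ on $V_E$. For $F\in L^2$, (K) shows that $g=L^{1/2}L^{-1}J^*AF$ satisfies $\|g\|_2\lesssim\|F\|_2$. Since $\Theta_jF=\lambda_j^{1/2}L^{1/2}R_{\lambda_j}g$, the $L^2$ square function estimate for $L$ shows that Lemma 4.1 applies to $\Theta_j$. Each $\Theta_j$ is bounded on $E$, so its conclusion extends to all $F\in L^p(\mathbb R^d,w)$.

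Let $U=\mathcal Eu$, $\eta_j=\eta_j^D$ and $u_j=\eta_jS_jU|_\Omega\in V_E$. Then
$$k_j(L)u=k_j(L)(u-u_j)+\Theta_j(Ju_j-\eta_jS_jJU)+\Theta_j(\eta_jS_jJU).$$
Lemma 4.1 handles the last term. By the product rule and Lemma 2.1(iii),
$$\begin{aligned}r_j^{-m}|u-u_j|+|Ju_j-\eta_jS_jJU|&\lesssim|J'_{r_j}(1-S_j)U|+1_{\{\rho_D<r_j\}}|J'_{r_j}u|\\&\lesssim|J'_{r_j}(1-S_j)U|+1_{\{\rho_D<r_j\}}\frac{\rho_D}{r_j}\,u^\sharp.\end{aligned}$$
By (4.1) and a geometric sum, the square function norm of the right-hand side is $O(\|Ju\|_E)$. The families $r_j^mk_j(L)$ and $\Theta_j$ are $R$-bounded by (3.5), which handles the first two terms. ∎

### 4.3. The proofs of Theorem 1.1(ii)–(iv) and Corollary 1.2

Let $\Phi(z)=(1+5z+10z^2)/(1+z)^5$. Then $\Phi=1+O(z^3)$ at zero and $\Phi=O(z^{-3})$ at infinity. With $\Psi(z)=\Phi(4^{-m}z)-\Phi(z)$ we have
$$\Phi(z/\lambda_n)=\Phi(z)+\sum_{j<n}\Psi(z/\lambda_j).\tag{4.3}$$
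Moreover, $\Phi(L/\lambda_n)\to1$ strongly on $E$, because $\lambda R_\lambda\to1$ strongly as $\lambda\to\infty$.

*Proof of (ii).* Let $\omega<\nu<\sigma<\pi$ and $f\in H^1(\Sigma_\sigma)\cap H^\infty(\Sigma_\sigma)$. The function $\zeta=\Psi/\psi_0^2$ satisfies $|\zeta(z)|\lesssim\min\{|z|,|z|^{-1}\}$ on $\Sigma_\sigma$. Hence, by (3.5), the operators
$$M_j=\frac1{2\pi i}\int_{\partial\Sigma_\nu}f(z)\zeta(z/\lambda_j)(z-L)^{-1}\,dz$$
have $R$-bound $O(\|f\|_\infty)$. Likewise $\|(f\Phi)(L)\|\lesssim\|f\|_\infty$, since the resolvent is bounded near zero. As $\psi_j(z)=\psi_0(z/\lambda_j)$, identity (4.3) gives
$$(f(L)\Phi(L/\lambda_n)g,g')=((f\Phi)(L)g,g')+\sum_{j<n}(M_j\psi_j(L)g,\psi_j(L^*)g').$$
By Proposition 4.3 for $L$ and $L^*$, this is $O(\|f\|_\infty\|g\|_E\|g'\|_{E'})$. Let $n\to\infty$. ∎

*Proof of (iii).* Put $\tilde\zeta=z^{1/2}\Psi/(\psi_0k_0)$, which satisfies the same bound as $\zeta$. Then
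$$z^{1/2}\Psi(z/\lambda_j)=\psi_j(z)\,\tilde\zeta(z/\lambda_j)\,k_j(z).$$
The preceding argument, with Proposition 4.4 for $L$ and Proposition 4.3 for $L^*$, gives $\|L^{1/2}\Phi(L/\lambda_n)u\|_E\lesssim\|Ju\|_E$ for $u\in V_E$. By weak compactness and closedness of $L^{1/2}$, we get $u\in\operatorname{dom}(L^{1/2})$ and $\|L^{1/2}u\|_E\lesssim\|Ju\|_E$.

The same holds for $L^*$ on $E'$. So for $u$ in the domain of $L$ on $E$, assertion (i) gives
$$\|Ju\|_E\lesssim\sup_{\|v\|_{V_{E'}}\le1}|(Lu,v)|=\sup_{\|v\|_{V_{E'}}\le1}|(L^{1/2}u,L^{*1/2}v)|\lesssim\|L^{1/2}u\|_E.$$
These $u$ form a core for $L^{1/2}$, which proves (iii). ∎

*Proof of (iv).* The isomorphisms $L^{1/2}:V_E\to E$ and $L:V_E\to V_E^-$ commute with the resolvents. Therefore they transfer (ii) to both spaces. ∎

*Proof of Corollary 1.2.* (i) By Weis' theorem [We], an $R$-sectorial operator of angle less than $\pi/2$ on a UMD space has maximal $L^{p_0}$-regularity. Apply this on $V_E^-$. The solutions obtained are the energy solutions, because the resolvents are consistent.

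Conversely, take the datum $1_{(0,T)}F$ with $F\in L_c^\infty$. On $(0,T)$ the solution is $(1-e^{-tL})L^{-1}J^*F$. Its time average $u_T$ satisfies $\|Ju_T\|_E\lesssim\|F\|_E$ and converges to $L^{-1}J^*F$ in $V$ as $T\to\infty$. Fatou's lemma gives (S).

(ii) One direction is Theorem 1.1(iii) for $L$ and $L^*$. The other follows from the identity $JL^{-1}J^*=(JL^{-1/2})(JL^{*-1/2})^*$ on $L^2$.

(iii) For an operator with a bounded $H^\infty$-calculus of angle less than $\pi/2$ on an $L^p$-space with $p\ge2$, [NVW, Theorem 1.1] gives the estimate with $L^{1/2}u$ in place of $Ju$. Now use Theorem 1.1(ii) and (iii). ∎

## 5. Sobolev spaces of higher order

We adopt the assumptions of Theorem 1.3 and write $\rho=\rho_{\partial\Omega}$. By Hardy's inequality [Ku, Section 8],
$$\|g\|_{Y^k}\eqsim\sum_{|\beta|\le k}\|\rho^{|\beta|}\partial^\beta g\|_E,\qquad X^k=\{u\in V_E:Ju\in Y^k\}.$$
By [Lo], $C_c^\infty(\Omega)$ is dense in $Y^k$, and $[Y^0,Y^n]_{k/n}=Y^k$ for $0<k<n$.

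*Proof of Theorem 1.3.* Let $\omega<\nu<\sigma<\pi$ and $f\in H^1(\Sigma_\sigma)\cap H^\infty(\Sigma_\sigma)$ with $\|f\|_\infty\le1$. Let $(I,e)$ be either $(\mathrm{Id},0)$ or $(J,1)$. We claim that
$$\mathcal K:=I\,f(L)L^{-e}I^*$$
is bounded on $Y^k$, uniformly in $f$. For $k=0$ this is Theorem 1.1. By interpolation it suffices to treat $k=2ml$ with $l\ge1$.

*Step 1: interior regularity.* Let $F\in C_c^\infty(\Omega)$ and $u=f(L)L^{-e}I^*F$. Then $u$ lies in the domain of every power of $L$, so it is smooth in $\Omega$. By (1.2), the principal symbol of $L$ is uniformly invertible. Commuting derivatives, we write $IL^lu=\mathcal M(Iu)$, where $\mathcal M$ is a system of order $k$ whose principal part consists of copies of that of $L^l$. Interior $L^p$ estimates on Whitney balls give
$$\|Iu\|_{Y^k}\lesssim\|Iu\|_E+\|\rho^kIL^lu\|_E.\tag{5.1}$$

Let $\Omega_i=\Omega\cap\{2^{-i}\le\rho<2^{1-i}\}$. Using a partition of unity, write $F=\sum_nF_n$, where $F_n$ is supported in $\{2^{-n-1}<\rho<2^{2-n}\}$ and $\sum_n\|F_n\|_{Y^k}^p\lesssim\|F\|_{Y^k}^p$. Put $u_n=f(L)L^{-e}I^*F_n$. By (5.1) and Young's inequality, the claim follows once we show, for some $c>0$,
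$$2^{-ki}\|1_{\Omega_i}IL^lu_n\|_E\lesssim2^{-c|i-n|}\|F_n\|_{Y^k}.\tag{5.2}$$

*Step 2: the case $i\ge n-4$.* We have $L^lu_n=f(L)L^{l-e}I^*F_n$. The calculus on $E$ or on $V_E$ gives
$$\|IL^lu_n\|_E\lesssim\sum_{|\beta|\le k}\|\partial^\beta F_n\|_E\lesssim2^{kn}\|F_n\|_{Y^k},$$
and (5.2) follows.

*Step 3: the case $i<n-4$.* On the support of $F_n$ we now have $\rho\le2^{-i-3}$. Away from that support, $L$ acts on $(z-L)^{-1}I^*F_n$ as multiplication by $z$. So on $\Omega_i$,
$$IL^lu_n=\frac1{2\pi i}\int_{\partial\Sigma_\nu}z^{l-e}f(z)\,I(z-L)^{-1}I^*F_n\,dz.$$
Apply Theorem 3.1 and Lemma 3.2 in $E_1=L^p(\Omega,w_{\gamma_1})$, with $\phi=\delta1_\Omega\rho/r(-z)$. This gives
$$\|1_{\Omega_i}I(z-L)^{-1}I^*F_n\|_{E_1}\lesssim|z|^{e-1}\exp\big(-\delta2^{-i-1}|z|^{1/2m}\big)\|F_n\|_{E_1}.$$
Integration yields $\|1_{\Omega_i}IL^lu_n\|_{E_1}\lesssim2^{ki}\|F_n\|_{E_1}$. Returning from $E_1$ to $E$ gains the factor $2^{-(n-i)(\gamma_1-\gamma)/p}$. This proves (5.2) and the claim.

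*Step 4: conclusion.* The case $e=0$ bounds $f(L)$ on $Y^k$. The case $e=1$ bounds it on $X^k$, because $Jf(L)u=\mathcal K(AJu)$. Both spaces are reflexive and embed into $E$. By the convergence lemma on $E$ and weak compactness, the bounds extend to all $f\in H^\infty(\Sigma_\sigma)$. Taking $f(z)=\lambda/(\lambda+z)$ gives sectoriality on both spaces, and (i) and (ii) follow.

For (iii), put $Z=W^{k,p}(\Omega,w_{\gamma+(k+m)p})$. Lemma 2.1(iii) for $E'$ gives $Z\hookrightarrow V_E^-$. As $D=\partial\Omega$, the latter is a space of distributions, so $L$ maps $X^{k+m}$ boundedly into $Z$. If $g\in Z$ and $u=L^{-1}g$, then interior estimates and Hardy's inequality give
$$\sum_{|\beta|\le k+2m}\|\rho^{|\beta|-m}\partial^\beta u\|_E\lesssim\|\rho^{-m}u\|_E+\sum_{|\beta|\le k}\|\rho^{|\beta|+m}\partial^\beta g\|_E\lesssim\|g\|_Z.$$
Thus $L:X^{k+m}\to Z$ is an isomorphism, and it transfers the calculus in (ii) to $Z$. ∎

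## 6. The proof of Corollary 1.4

In all four cases $L$ is self-adjoint and the range of $\gamma$ is open. It therefore suffices to verify (S).

*Case (c).* Maz'ya, Mitrea and Shaposhnikova [MMS] proved that $L:V_E\to V_E^-$ is an isomorphism for all $p\in(1,\infty)$ and $\gamma\in(-1,p-1)$ when the coefficients and the unit normal belong to VMO. For large $t$ we have $W_0^{m,t}(\Omega)\subseteq V\cap V_E$. So for $F\in L^\infty_c$, the solution in $W_0^{m,t}(\Omega)$ is the solution in both spaces, and (S) follows.

*A reduction.* In the other cases $L=1+L_0$, where $L_0$ has no lower-order terms. We claim that it suffices to prove
$$\|\nabla u\|_E\lesssim\|G\|_E\qquad\text{whenever }u\in V,\quad L_0u=\nabla^*G,\quad G\in C_c^\infty(\Omega).\tag{6.1}$$
For Neumann conditions, $L$ acts as the identity on constants, so we restrict to functions of mean zero.

Let $Z=L^2\cap E$. Every $g\in Z$ equals $\nabla^*G$ for some $G$ with $\|G\|_{L^2\cap E}\lesssim\|g\|_Z$. For Dirichlet conditions use the Newtonian potential, and for Neumann conditions the weighted Bogovskiĭ operator [DRS]. By (6.1) and the weighted Poincaré inequality, $L_0^{-1}J^*$ is then bounded from $L^2\cap E$ into $V\cap V_E$, and this space embeds compactly into $Z$. Hence the injective operator $1+L_0^{-1}$ is invertible on $Z$. Now (S) follows from
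$$(1+L_0)^{-1}=L_0^{-1}-L_0^{-1}(1+L_0^{-1})^{-1}L_0^{-1}.$$

*Cases (b) and (d).* For the Neumann problem on convex domains, (6.1) is proved in [YCYY] for all $p$ and all $w\in A_p$. For the systems in (d), it is proved in [Sh2, Theorem 1.3] for $p=2$ and $|\gamma|<1$.

*Case (a).* Put $\theta=1-(1+\gamma)/p\in(0,1)$. The condition on $\gamma$ reads $\theta-\varepsilon<2/p<1+\theta+\varepsilon$. Let $\mathcal S$ be the single layer potential. In this range, Fabes, Mendez and Mitrea [FMM] show that the following maps are invertible, with consistent inverses:

- $\operatorname{Tr}\mathcal S:B^{\theta-1}_{p,p}(\partial\Omega)\to B^\theta_{p,p}(\partial\Omega)$;
- $\partial_n\mathcal S$ on the elements of $B^{\theta-1}_{p,p}(\partial\Omega)$ of mean zero.

The trace spaces of $W^{1,p}(\Omega,w_\gamma)$ and $W^{1,p'}(\Omega,w_\gamma^{1-p'})$ are $B^\theta_{p,p}$ and $B^{1-\theta}_{p',p'}$, see [MMS]. By weighted Calderón–Zygmund theory, the whole-space operator $\Delta^{-1}\operatorname{div}$ maps $E$ and $E'$ into these two Sobolev spaces. By duality, $\nabla\mathcal S:B^{\theta-1}_{p,p}\to E$ is bounded.

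Let $z=\Delta^{-1}\operatorname{div}G$. Green's formula $\langle\partial_nz,\operatorname{Tr}v\rangle=\int_\Omega\langle\nabla z-G,\nabla v\rangle$ shows that $\partial_nz$ has mean zero, and
$$\|\nabla z\|_E+\|\operatorname{Tr}z\|_{B^\theta_{p,p}}+\|\partial_nz\|_{B^{\theta-1}_{p,p}}\lesssim\|G\|_E.$$
The Neumann solution is $z-\mathcal S(\partial_n\mathcal S)^{-1}\partial_nz$ up to a constant, and the Dirichlet solution is $z-\mathcal S(\operatorname{Tr}\mathcal S)^{-1}\operatorname{Tr}z$. Both satisfy (6.1). ∎

## References

[Au] P. Auscher, On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates, *Mem. Amer. Math. Soc.* 186 (2007).

[AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$, *Ann. of Math.* 156 (2002).

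[AM] P. Auscher, J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part III, *J. Funct. Anal.* 241 (2006).

[Be] S. Bechtel, $L^p$-estimates for the square root of elliptic systems with mixed boundary conditions II, arXiv:2201.09561.

[BEH] S. Bechtel, M. Egert, R. Haller-Dintelmann, The Kato square root problem on locally uniform domains, *Adv. Math.* 375 (2020).

[CJ] M. Christ, J.-L. Journé, Polynomial growth estimates for multilinear singular integral operators, *Acta Math.* 159 (1987).

[Ch] S.-K. Chua, Extension theorems on weighted Sobolev spaces, *Indiana Univ. Math. J.* 41 (1992).

[CLW] P. A. Cioica-Licht, E. Lorist, P. T. Werner, $H^\infty$-calculus for the Dirichlet Laplacian on conical domains, arXiv:2509.09519.

[Da] E. B. Davies, Uniformly elliptic operators with measurable coefficients, *J. Funct. Anal.* 132 (1995).

[DRS] L. Diening, M. Růžička, K. Schumacher, A decomposition technique for John domains, *Ann. Acad. Sci. Fenn. Math.* 35 (2010).

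[Eg] M. Egert, $L^p$-estimates for the square root of elliptic systems with mixed boundary conditions, *J. Differential Equations* 265 (2018).

[FMM] E. Fabes, O. Mendez, M. Mitrea, Boundary layers on Sobolev–Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, *J. Funct. Anal.* 159 (1998).

[GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.

[HNVW] T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces II*, Springer, 2017.

[JK] D. Jerison, C. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, *J. Funct. Anal.* 130 (1995).

[Jo] P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, *Acta Math.* 147 (1981).

[KW] N. Kalton, L. Weis, The $H^\infty$-calculus and sums of closed operators, *Math. Ann.* 321 (2001).

[Ku] A. Kufner, *Weighted Sobolev Spaces*, Wiley, 1985.

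[LLRV1] N. Lindemulder, E. Lorist, F. Roodenburg, M. Veraar, Functional calculus on weighted Sobolev spaces for the Laplacian on the half-space, *J. Funct. Anal.* 289 (2025), 110985.

[LLRV2] N. Lindemulder, E. Lorist, F. Roodenburg, M. Veraar, Functional calculus on weighted Sobolev spaces for the Laplacian on rough domains, arXiv:2507.13478.

[LV] N. Lindemulder, M. Veraar, The heat equation with rough boundary conditions and holomorphic functional calculus, *J. Differential Equations* 269 (2020).

[Lo] S. V. Lototsky, Sobolev spaces with weights in domains and boundary value problems for degenerate elliptic equations, *Methods Appl. Anal.* 7 (2000).

[MMS] V. Maz'ya, M. Mitrea, T. Shaposhnikova, The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients, *J. Anal. Math.* 110 (2010).

[NVW] J. van Neerven, M. Veraar, L. Weis, Stochastic maximal $L^p$-regularity, *Ann. Probab.* 40 (2012).

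[Ro] F. B. Roodenburg, Optimal semigroup estimates and functional calculus for the Laplacian on weighted Sobolev spaces, arXiv:2608.13314.

[Sh1] Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, *Ann. Inst. Fourier* 55 (2005).

[Sh2] Z. Shen, Weighted $L^2$ estimates for elliptic homogenization in Lipschitz domains, arXiv:2004.03087.

[We] L. Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, *Math. Ann.* 319 (2001).

[YCYY] S. Yang, D.-C. Chang, D. Yang, W. Yuan, Weighted gradient estimates for elliptic problems with Neumann boundary conditions in Lipschitz and (semi-)convex domains, *J. Differential Equations* 268 (2020).
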